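\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\dt}{\partial_t}
\newcommand{\ds}{\partial_s}
\newcommand{\bx}{\bm{x}}
\newcommand{\bu}{\bm{u}}
\newcommand{\by}{\bm{y}}
\newcommand{\bg}{\bm{g}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bw}{\bm{w}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\En}{\mathscr{E}}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}

\begin{document}
\begin{center}
{\Large\bf
A short proof of a priori estimates for the motion \\[0.5ex]
of an inextensible hanging string
}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Iguchi and Takayama proved a priori estimates, in weighted Sobolev spaces of every integer order $m\geq4$,
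for an inextensible string that moves under gravity with one end fixed and the other free.
We give a short proof of their theorem, including the critical order $m=4$ and all the bounds for the tension.
The proof rests on an energy identity without boundary terms and on an explicit formula
that recovers the string from its acceleration.
It uses neither Green's function nor a linearized problem.
\end{abstract}

\section{Introduction}
A homogeneous inextensible string moves in $\mathbb{R}^3$ under its own weight,
with one end held at the origin and the other left free.
Normalize its length and density to one, and measure the arc length $s$ from the free end.
The position $\bx(s,t)$ and the scalar tension $\tau(s,t)$ then obey
\begin{equation}\label{Eq}
\ddot{\bx}-(\tau\bx')'=\bg, \qquad |\bx'|=1 \qquad\mbox{for}\quad 0<s<1,
\end{equation}
together with the boundary and initial conditions
\begin{equation}\label{BC}
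\bx|_{s=1}=\bm{0}, \qquad \tau|_{s=0}=0, \qquad
(\bx,\dot{\bx})|_{t=0}=(\bx_0^\mathrm{in},\bx_1^\mathrm{in}).
\end{equation}
A dot stands for $\dt$, a prime stands for $\ds$, and the gravity $\bg$ is a constant vector of length one or zero.

\medskip
The tension is determined by the constraint.
Since $\bx'\cdot\bx''=0$, the tangential component of the equation of motion is
\begin{equation}\label{Tangential}
\tau'=\bx'\cdot(\ddot{\bx}-\bg).
\end{equation}
Differentiating in $s$ and using $\bx'\cdot\ddot{\bx}'=-|\dot{\bx}'|^2$, we get
\begin{equation}\label{BVP}
\tau''=\tau|\bx''|^2-|\dot{\bx}'|^2, \qquad \tau|_{s=0}=0, \qquad (\tau'+\bg\cdot\bx')|_{s=1}=0.
\end{equation}
Thus \eqref{Eq} is a nonlocal wave equation that degenerates at the free end.
The role of uniform hyperbolicity is played by the stability condition
\begin{equation}\label{SC}
\frac{\tau(s,t)}{s}\geq c_0>0.
\end{equation}

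\medskip
Reeken \cite{Reeken} constructed solutions near equilibrium for a string of infinite length.
Preston \cite{Preston} proved local existence and uniqueness for a finite string with $\bg=\bm{0}$,
using odd reflection through the fixed end.
\c{S}eng\"ul and Vorotnikov \cite{SV} obtained Young measure solutions in the presence of gravity,
and Takayama \cite{Takayama} studied a linear model of the problem.
The a priori estimates for \eqref{Eq}--\eqref{BC} under \eqref{SC} are due to Iguchi and Takayama \cite{IT}.
They later combined these estimates with a linear theory \cite{ITlin} to prove well-posedness \cite{ITwp},
and they treated the closed string in \cite{ITclosed}.
The proof in \cite{IT}, the only one we know of, has four main components:
pointwise bounds for Green's function of \eqref{BVP},
product and commutator inequalities in two scales of weighted spaces,
an energy estimate for a linearized system with a delicate boundary term,
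and a recovery of spatial derivatives carried out separately for $m=4$ and $m\geq5$.

\medskip
Our purpose is to prove the same estimates in a simpler way. There are three ideas.

First, we differentiate \eqref{Eq} $m-1$ times in $t$ and test it with $\dt^m\bx$.
This function vanishes at the fixed end, so no boundary term appears.
The price is a term containing $\dt^{m-1}\tau$, for which we have no bound.
However, its coefficient is $\bx'\cdot\dt^m\bx'$, which is of lower order by the constraint,
and one integration by parts in time removes it. This leads to the energy
\begin{equation}\label{IntroE}
\int_0^1\bigl(|\dt^m\bx|^2+\tau|\dt^{m-1}\bx'|^2+2(\dt^{m-2}\tau)\,\bx'\cdot\dt^m\bx'\bigr)\,\mathrm{d}s.
\end{equation}

Second, $\tau$ and $\bx'$ are the length and the direction of $\int_0^s(\ddot{\bx}-\bg)\,\mathrm{d}\sigma$.
Hence $(s\bx')'$ is an explicit smooth function of $\ddot{\bx}-\bg$ and its average.
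In the variable $z\in\mathbb{R}^2$ with $s=|z|^2$, the operator $(s\,\cdot\,')'$ is a multiple of the Laplacian.
Spatial derivatives are therefore recovered by the chain rule and the Dirichlet problem on a disc, for all $m\geq4$ at once.

Third, the basic bound for $\dt^j\tau$ follows from testing the differentiated equation with $((\dt^j\tau)\bx')'$.
This replaces Green's function.

Several ingredients come from earlier work.
The passage to the disc is from \cite{Takayama}.
From \cite{IT} we take the averaging operator $\M$, the identities \eqref{Anu} and $(\tau/s)\bx'=\M\ddot{\bx}-\bg$,
the use of the constraint to lower the order of tangential components,
and the general plan of estimating time derivatives first.
Writing $\tau$ and $\bx'$ in terms of the force $\tau\bx'$ is classical and is used in \cite{SV}.
Adding a lower order correction to an energy is a standard device, and a different correction appears in \cite{IT}.

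\medskip
Section \ref{sect:result} states the theorem, and Section \ref{sect:FS} collects the calculus on the disc.
Sections \ref{sect:ID} and \ref{sect:tau} bound the time derivatives of $\bx$ and the tension at a fixed time.
Section \ref{sect:EE} contains the energy identity, and Section \ref{sect:APE} completes the proof.

\medskip
\noindent
{\bf Notation}. \
We write $L^p=L^p(0,1)$ and $(f,h)=\int_0^1f\cdot h\,\mathrm{d}s$ whenever the product is integrable.
The letter $C$ denotes constants that may change from line to line.
In $f\lesssim h$ and $f\simeq h$ the implicit constants depend only on the indices involved.
Finally, $a\vee b=\max\{a,b\}$.

\section{Main result}\label{sect:result}
For an integer $k\geq0$, let $X^k$ be the space of functions on $(0,1)$ with finite norm
\[
\|f\|_{X^k}^2=\sum_{l=0}^k\|s^{(l-k/2)\vee0}\,\ds^lf\|_{L^2}^2.
\]
This is the norm of \cite{IT}, with the cases of even and odd $k$ written in one formula.
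For functions that also depend on $t$, set
\[
\tn{f}_k^2=\sum_{j=0}^k\|\dt^jf\|_{X^{k-j}}^2, \qquad
\tn{f}_{k,*}^2=\sum_{j=0}^{k-1}\|\dt^jf\|_{X^{k-j}}^2.
\]
When $m=4$, the tension is measured with an extra weight $s^\epsilon$, $\epsilon>0$, by
\begin{align*}
\tn{f}_{3,*,\epsilon}^2
&=\|f\|_{L^\infty}^2+\|s^\epsilon f'\|_{L^\infty}^2+\|s^{\frac12+\epsilon}f''\|_{L^2}^2+\|s^{\frac32+\epsilon}f'''\|_{L^2}^2 \\
&\quad+\|\dot f\|_{L^\infty}^2+\|s^\epsilon\dot f'\|_{L^2}^2+\|s^{1+\epsilon}\dot f''\|_{L^2}^2
 +\|s^\epsilon\ddot f\|_{L^\infty}^2+\|s^{\frac12+\epsilon}\ddot f'\|_{L^2}^2.
\end{align*}
A solution on $[0,T_*]$ is called \emph{regular} if $\bx\in\bigcap_{j=0}^{m+1}C^j([0,T_*];X^{m+1-j})$.

\begin{theorem}[{\cite[Theorem 2.1]{IT}}]\label{th:APE}
Let $m\geq4$ be an integer and let $M_0,c_0>0$.
There are $T>0$ and $C>0$, depending only on $m$, $M_0$, and $c_0$, with the following property.
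Suppose that a regular solution of \eqref{Eq}--\eqref{BC} on $[0,T_*]$ satisfies
\[
\|\bx_0^\mathrm{in}\|_{X^m}+\|\bx_1^\mathrm{in}\|_{X^{m-1}}\leq M_0, \qquad
\frac{\tau(s,0)}{s}\geq2c_0 \quad\mbox{for}\quad 0<s<1.
\]
Then for $0\leq t\leq\min\{T,T_*\}$ it satisfies \eqref{SC}, $\tn{\bx}_m\leq C$, $C^{-1}s\leq\tau\leq Cs$, and
\begin{equation}\label{EstTau}
\begin{cases}
 \sum_{j=0}^{m-3}|\dt^j\tau|\leq Cs, \quad |\dt^{m-2}\tau|\leq Cs^\frac12, \\
 \tn{\tau'}_{m-1,*}\leq C \qquad\ \mbox{if $m\geq5$}, \\
 \tn{\tau'}_{3,*,\epsilon}\leq C(\epsilon) \qquad\mbox{if $m=4$ and $\epsilon>0$},
\end{cases}
\end{equation}
where $C(\epsilon)$ depends in addition on $\epsilon$.
\end{theorem}

\begin{remark}\rm
The word ``regular'' is not formally defined in \cite{IT}.
The energy computation there uses $\dt^{m-1}\bx\in X^2$, that is, one derivative more than is being estimated.
We also use this extra derivative only to justify computations, and no constant depends on it.
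The uniqueness and equivalence theorems of \cite{IT} are separate results, which we neither use nor reprove.
\end{remark}

\section{Function spaces}\label{sect:FS}
\subsection{Radial functions on the disc}
We regard a function of $s\in(0,1)$ as a radial function on the unit disc $D\subset\mathbb{R}^2$ through $s=|z|^2$.
With the measure $\mathrm{d}z/\pi$, the $L^p$ norms on $D$ and on $(0,1)$ agree.
Put $\partial_i=\frac12\frac{\partial}{\partial z_i}$, $\nabla=(\partial_1,\partial_2)$, and $\Delta=\partial_1^2+\partial_2^2$.
For radial $f$,
\begin{equation}\label{Radial}
\nabla f=zf', \qquad |\nabla f|^2=s|f'|^2, \qquad \Delta f=(sf')'.
\end{equation}
From now on $W^{k,p}$ and $H^k$ are the Sobolev spaces on $D$, and $\|\cdot\|_k$ is the norm of $H^k$.
We use the following textbook facts (see, e.g., \cite{AF,Evans}).
The embeddings $H^1\subset L^p$ for $p<\infty$ and $H^2\subset W^{1,p}\subset L^\infty$ for $2<p<\infty$ hold, and
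\begin{align}
&\|f\|_{L^p}\lesssim\|f\|_0^{2/p}\|f\|_1^{1-2/p} &&(2\leq p<\infty), \label{GN}\\
&\|f\|_{W^{k-1,4}}\leq\delta\|f\|_k+C(\delta,k)\|f\|_0 &&(k\geq1,\ \delta>0), \label{Ehrling}\\
&\|f\|_1\lesssim\|\nabla f\|_0, \quad \|f\|_{k+2}\lesssim\|\Delta f\|_k &&(k\geq0,\ f|_{\partial D}=0). \label{Dirichlet}
\end{align}

Let $(\M f)(s)=\frac1s\int_0^sf(\sigma)\,\mathrm{d}\sigma=\int_0^1f(rs)\,\mathrm{d}r$.
Composition with $z\mapsto\sqrt{r}z$ has norm at most $r^{-1/p}$ on $W^{k,p}$, so
\begin{equation}\label{EstM}
\|\M f\|_{W^{k,p}}\leq2\|f\|_{W^{k,p}} \qquad (k\geq0,\ 2\leq p\leq\infty).
\end{equation}
For radial $f\in H^2$, the divergence theorem on concentric discs gives the first of the relations
\begin{equation}\label{Prime}
f'=\M\Delta f, \qquad \|f'\|_k\lesssim\|f\|_{k+2},
\end{equation}
and the second then follows from \eqref{EstM}. We include a proof of the next lemma for completeness.

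\begin{lemma}[{\cite[Proposition 3.2]{Takayama}}]\label{lem:NormEq}
$X^k$ is the space of radial functions in $H^k$, and $\|f\|_{X^k}\simeq\|f\|_k$.
\end{lemma}

\begin{proof}
The chain rule gives $|\nabla^nf|\lesssim\sum_{n/2\leq l\leq n}s^{l-n/2}|\ds^lf|$ for $z\neq0$.
A point is removable for Sobolev functions in the plane, so $\|f\|_k\lesssim\|f\|_{X^k}$.
The converse is clear for $k=0,1$. For $k\geq2$ we have
$\|f\|_{X^k}^2=\|f\|_{L^2}^2+\|f'\|_{X^{k-2}}^2+\|s^{k/2}\ds^kf\|_{L^2}^2$.
The second term is bounded by induction and \eqref{Prime}, and the third by the identity
$(\partial_1+\mathrm{i}\partial_2)^kf=(z_1+\mathrm{i}z_2)^k\ds^kf$.
\end{proof}

Consequently $\tn{f}_k\simeq\sum_{|\alpha|\leq k}\|\partial^\alpha f\|_0$, where $\partial=(\dt,\partial_1,\partial_2)$.
We use the right-hand side as the meaning of $\tn{f}_k$ when $f$ is not radial.
If $f\in H^1$ is radial, then $|f(s)-f(\sigma)|\leq|\log(s/\sigma)|^{1/2}\|\nabla f\|_0$ by the Cauchy--Schwarz inequality.
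Integration in $\sigma$ gives
\begin{equation}\label{Log}
\|s^\epsilon f\|_{L^\infty}\leq C(\epsilon)\|f\|_1 \qquad (\epsilon>0).
\end{equation}

\subsection{Products}
Call a triple of integers $(a,b,c)$ \emph{admissible} if $a,b\geq c\geq0$ and $a+b\geq c+2$.

\begin{lemma}\label{lem:Product}
For admissible $(a,b,c)$ and $k\geq0$,
\[
\|fh\|_c\lesssim\|f\|_a\|h\|_b, \qquad \|fh\|_k\lesssim\|f\|_{W^{k,4}}\|h\|_{k\vee1}.
\]
Moreover, $\tn{fh}_k\lesssim\tn{f}_k\tn{h}_k$ for $k\geq2$.
\end{lemma}

\begin{proof}
In each term given by Leibniz' rule, either both factors are in $L^4$, or one is in $L^\infty$ and the other in $L^2$.
\end{proof}

\begin{lemma}\label{lem:A}
Let $\nu'\in L^2$, $\nu(0)=0$, and $f\in X^2$.
For admissible $(a,b,c)$, and for $p,q\geq2$ with $\frac1r=\frac1p+\frac1q$,
\begin{align}
\|(\nu f')'\|_c&\lesssim\|\nu'\|_a\|f\|_{b+2}, \label{A1}\\
\|(\nu f')'\|_{L^r}&\lesssim\|\nu'\|_{L^p}\|\Delta f\|_{L^q}. \label{A2}
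\end{align}
If $(\nu f')'\in L^2$, $h\in X^1$, and $h(1)=0$, then
\begin{equation}\label{IBP}
((\nu f')',h)=-(\nu f',h').
\end{equation}
\end{lemma}

\begin{proof}
Since $\nu=s\M\nu'$ and $sf''=\Delta f-f'$, we have
\begin{equation}\label{Anu}
(\nu f')'=\nu'\,\M\Delta f+(\M\nu')(\Delta f-\M\Delta f).
\end{equation}
The two estimates follow from \eqref{EstM}, Lemma \ref{lem:Product}, and H\"older's inequality.
Next, $|\nu f'|(s)\leq\|\nu'\|_{L^2(0,s)}\|\Delta f\|_{L^2(0,s)}\to0$ as $s\to0$.
If $(\nu f')'\in L^2$, it follows that $\nu f'=O(s^{1/2})$.
By \eqref{Log}, there is then no contribution from $s=0$ in \eqref{IBP}.
\end{proof}

\section{Estimates for initial values}\label{sect:ID}
In the rest of the paper $m\geq4$ and $(\bx,\tau)$ is a regular solution. We put
\[
\bu=\bx', \qquad \mu=\tau/s=\M\tau',
\]
and write $\bx_j,\bu_j,\tau_j,\mu_j$ for the $j$-th time derivatives of these functions.
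By \eqref{Prime}, \eqref{Tangential}, and Lemma \ref{lem:Product},
the functions $\bu$, $\tau'$, and $\mu$ belong to $\bigcap_{j=0}^{m-1}C^j([0,T_*];X^{m-1-j})$.
This justifies the computations below.
Note that $\bx_j|_{s=1}=\bm{0}$ for $j\leq m$, and that $\tau_j|_{s=0}=0$ for $j\leq m-1$.

Differentiating the two equations in \eqref{Eq} with respect to $t$ gives
\begin{gather}
\bx_{j+2}=\dt^j\bg+\sum_{i=0}^j\binom{j}{i}(\tau_i\bu_{j-i})', \label{Eqj}\\
Q_n:=\bu\cdot\bu_n=-\frac12\sum_{i=1}^{n-1}\binom{n}{i}\bu_i\cdot\bu_{n-i} \qquad (n\geq2). \label{Q}
\end{gather}
If $\nu(0)=0$, then $|\nu|\leq s^{1/2}\|\nu'\|_0$. Hence, by \eqref{Radial} and \eqref{Prime},
\begin{equation}\label{Tri}
|(\nu,\bu_i\cdot\bu_l)|\leq\|\nu'\|_0\|\bu_i\|_0\|\nabla\bx_l\|_0\lesssim\|\nu'\|_0\|\bx_i\|_2\|\bx_l\|_1.
\end{equation}
The following lemma holds at any fixed time and does not need \eqref{SC}.

\begin{lemma}\label{lem:ID}
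If $\|\bx\|_m+\|\dot{\bx}\|_{m-1}\leq M$, then $\tn{\bx}_m+\tn{\tau'}_{m-2}\leq C(M,m)$.
\end{lemma}

\begin{proof}
We use induction on $j=0,\ldots,m-2$. Assume that
\[
\|\bx_i\|_{m-i}\leq C \quad (i\leq j+1), \qquad \|\tau_i'\|_{m-2-i}\leq C \quad (i<j),
\]
which is the hypothesis of the lemma when $j=0$.
Put $\by=\bx_{j+2}$, $\nu=\tau_j$, and $k=m-2-j$. We have to bound $\|\by\|_k$ and $\|\nu'\|_k$.

Write \eqref{Eqj} as $\by=(\nu\bu)'+\bm{R}$.
Applying \eqref{A1} with the triples $(m-2-i,k+i,k)$ for $i<j$, we get $\|\bm{R}\|_k\leq C$.
Since $\nu'=\bu\cdot(\nu\bu)'=\bu\cdot(\by-\bm{R})$,
\eqref{A1} and Lemma \ref{lem:Product} with the triple $(k,m-2,k)$ give
\begin{equation}\label{Chain}
\|\by\|_k\leq C(1+\|\nu'\|_k), \qquad \|\nu'\|_k\leq C(1+\|\bu\cdot\by\|_k).
\end{equation}

\medskip
\noindent
{\bf Step 1.} Estimate in $L^2$.
Test the equation with $(\nu\bu)'$. By \eqref{IBP},
\[
\|(\nu\bu)'\|_0^2=-(\nu,Q_{j+2})-(\bm{R},(\nu\bu)').
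\]
In each product in $Q_{j+2}$, both indices are at most $j+1\leq m-1$, and the smaller one is at most $m/2\leq m-2$.
Thus \eqref{Tri} gives $|(\nu,Q_{j+2})|\leq C\|\nu'\|_0$.
As $|\nu'|\leq|(\nu\bu)'|$, we obtain $\|(\nu\bu)'\|_0\leq C$, and so $\|\nu'\|_0+\|\by\|_0\leq C$.
This settles the case $k=0$.

\medskip
\noindent
{\bf Step 2.} Estimate in $H^k$ for $k\geq1$.
We have $\nabla(\bu\cdot\by)=\nabla\bu\cdot\by+zQ_{j+2}$.
The last term is a linear combination of $\nabla\bx_i\cdot\bu_{j+2-i}$ for $1\leq i\leq j+1$.
It is bounded in $H^{k-1}$, because $(m-1-i,k-2+i,k-1)$ is admissible.
Since $(k-1)\vee1\leq m-3$, the second inequality of Lemma \ref{lem:Product} gives
$\|\nabla\bu\cdot\by\|_{k-1}\leq C\|\by\|_{W^{k-1,4}}$.
Therefore
\[
\|\bu\cdot\by\|_k\leq C(1+\|\by\|_{W^{k-1,4}}).
\]
Insert this in \eqref{Chain} and absorb the last term by \eqref{Ehrling} and Step 1.
We get $\|\by\|_k+\|\nu'\|_k\leq C$, which completes the induction.
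\end{proof}

\section{Estimates for the tension $\tau$}\label{sect:tau}
We still work at a fixed time, and we gain one more spatial derivative of $\tau'$.

\begin{lemma}\label{lem:tau}
If $\tn{\bx}_m\leq K$, then \eqref{EstTau} holds with constants depending only on $K$, $m$, and, where indicated, $\epsilon$.
Moreover,
\begin{equation}\label{TauLp}
\sum_{j=0}^{m-3}\|\tau_j'\|_{L^\infty}+\|\tau_{m-2}'\|_{L^4}\leq C(K,m).
\end{equation}
\end{lemma}

\begin{proof}
The first line of \eqref{EstTau} follows from \eqref{TauLp} by integration in $s$, so we prove the remaining assertions.
By Lemma \ref{lem:ID}, \eqref{EstM}, and \eqref{Prime}, the functions $\tau'$, $\mu$, and $\bu$ are bounded in $\tn{\cdot}_{m-2}$.
Also $z\bu=\nabla\bx$ is bounded in $\tn{\cdot}_{m-1}$.
The identity $z\,\partial f=\partial(zf)-(\partial z)f$ then gives
\begin{equation}\label{Gain}
\tn{\partial\bu}_{m-3}+\tn{z\,\partial\bu}_{m-2}\leq C.
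\end{equation}
Equation \eqref{BVP} reads
\[
\tau''=h:=\mu|\nabla\bu|^2-|\dot{\bu}|^2.
\]

\medskip
\noindent
{\bf The case $m\geq5$.}
Let $f$ be any first derivative of $\bu$ in $(t,z)$. Then
\[
\partial(z|f|^2)=2f\cdot\partial(zf)-(\partial z)|f|^2.
\]
Since $\tn{\cdot}_{m-3}$ is an algebra norm, \eqref{Gain} shows that $\tn{z|f|^2}_{m-2}\leq C$.
Hence $\nabla\tau'=zh$ is bounded in $\tn{\cdot}_{m-2}$, and so $\tn{\tau'}_{m-1,*}\leq C$.
The Sobolev embeddings give \eqref{TauLp}.

\medskip
\noindent
{\bf The case $m=4$.}
Let $|\partial^nf|$ be the Euclidean length of the array of all $n$-th derivatives of $f$ in $(t,z)$.
It is radial when $f$ is. Put
\[
B=1+|\partial\bu|+|\partial\mu|+s^\frac12|\partial^2\bu|, \qquad
G=1+|\partial^2\bu|+|\partial^2\mu|+s^\frac12|\partial^3\bu|.
\]
Starting from \eqref{Gain} and commuting $z$ with $\partial$ as before,
we find $\tn{z\,\partial^2\bu}_1+\|z\,\partial^3\bu\|_0\leq C$.
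Thus $\|B\|_1+\|G\|_0\leq C$, and \eqref{Log} gives $s^\epsilon B\leq C(\epsilon)$ for every $\epsilon>0$.
As $\mu$ is bounded, Leibniz' rule gives $|h|\leq CB^2$ and $|\partial h|+s^{1/2}|\partial^2h|\leq CB^3G$.
Consequently
\begin{equation}\label{Esth}
\|s^\epsilon h\|_{L^\infty}+\|s^\epsilon\partial h\|_{L^2}+\|s^{\frac12+\epsilon}\partial^2h\|_{L^2}\leq C(\epsilon).
\end{equation}
By \eqref{Radial}, we have $s^{1/2}|h'|=|\nabla h|$, $s|\dot h'|=s^{1/2}|\nabla\dot h|$, and
$s^{3/2}|h''|\leq s^{1/2}|\Delta h|+|\nabla h|$.
So \eqref{Esth} bounds every term of $\tn{\tau'}_{3,*,\epsilon}$ except the sup norms of $\tau'$, $\tau_1'$, and $s^\epsilon\tau_2'$.
For these we use \eqref{BVP} in the form
\[
\tau_j'(s)=-\bg\cdot\bu_j(1)-\int_s^1\dt^jh\,\mathrm{d}\sigma, \qquad |\bu_j(1)|\leq\|\Delta\bx_j\|_0\leq C \qquad (j\leq2).
\]
By \eqref{Esth} and the Cauchy--Schwarz inequality, the integral is at most $C$ for $j=0,1$ (take $\epsilon=\frac14$)
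and at most $C(\epsilon)s^{-\epsilon}$ for $j=2$.
This proves $\tn{\tau'}_{3,*,\epsilon}\leq C(\epsilon)$. The choice $\epsilon=\frac18$ gives \eqref{TauLp}.
\end{proof}

\section{Energy estimate}\label{sect:EE}
The energy \eqref{IntroE} is $\En=E+2I$, where
\[
E=\|\bx_m\|_0^2+(\tau\bu_{m-1},\bu_{m-1}), \qquad I=(\tau_{m-2},Q_m).
\]

\begin{proposition}\label{prop:EE}
At any time at which $\tn{\bx}_m\leq K$, we have $|\En|+|\frac{\mathrm{d}}{\mathrm{d}t}\En|\leq C(K,m)$.
\end{proposition}

\begin{proof}
The bound for $\En$ follows from Lemma \ref{lem:tau}, \eqref{Q}, and \eqref{Tri}.
Now test \eqref{Eqj} for $j=m-1$ with $\bx_m$.
By \eqref{IBP}, the first and last terms of the sum contribute
\begin{align*}
((\tau\bu_{m-1})',\bx_m)
 &=-\frac12\frac{\mathrm{d}}{\mathrm{d}t}(\tau\bu_{m-1},\bu_{m-1})+\frac12(\tau_1\bu_{m-1},\bu_{m-1}), \\
((\tau_{m-1}\bu)',\bx_m)
 &=-(\tau_{m-1},Q_m)=-\frac{\mathrm{d}}{\mathrm{d}t}I+(\tau_{m-2},\dot Q_m).
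\end{align*}
By \eqref{Q}, $\dot Q_m=-\sum_{i=1}^{m-1}\binom{m}{i}\bu_i\cdot\bu_{m+1-i}$.
We apply \eqref{IBP} once more, to the term $i=1$, and arrive at
\begin{align*}
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\En
&=\frac12(\tau_1\bu_{m-1},\bu_{m-1})-\sum_{i=2}^{m-1}\binom{m}{i}(\tau_{m-2},\bu_i\cdot\bu_{m+1-i}) \\
&\quad+\sum_{j=1}^{m-2}\binom{m-1}{j}((\tau_j\bu_{m-1-j})',\bx_m)+m((\tau_{m-2}\bu_1)',\bx_m).
\end{align*}
The first term is bounded because $|\tau_1|\leq Cs$.
In the first sum, both indices of $\bu$ are at most $m-1$.
The smaller one is at most $m-2$, because $m+1<2(m-1)$. So \eqref{Tri} applies.
The second line is bounded by \eqref{A2} and \eqref{TauLp}:
\begin{align*}
\|(\tau_j\bu_{m-1-j})'\|_0&\lesssim\|\tau_j'\|_{L^\infty}\|\Delta\bx_{m-1-j}\|_0\leq C \qquad (1\leq j\leq m-3), \\
\|(\tau_{m-2}\bu_1)'\|_0&\lesssim\|\tau_{m-2}'\|_{L^4}\|\Delta\bx_1\|_{L^4}\leq C. \qedhere
\end{align*}
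\end{proof}

\section{A priori estimates for solutions}\label{sect:APE}
It remains to show that $\En$ controls $\tn{\bx}_m$. The constants will depend on the lower order quantity
\[
\Lambda=\sum_{|\alpha|\leq m-1}\|\partial^\alpha\bx\|_{L^{2m}}\lesssim\tn{\bx}_m.
\]

\begin{lemma}\label{lem:Coercive}
For any $L,c_0>0$ there is $K=K(L,c_0,m)$ such that $\tn{\bx}_m\leq K$ at any time at which
\begin{equation}\label{Boot}
\inf_s\mu\geq c_0, \qquad \Lambda\leq L, \qquad \En\leq L.
\end{equation}
\end{lemma}

\subsection{Proof of Lemma \ref{lem:Coercive}}
Here constants depend only on $L$, $c_0$, and $m$.

\medskip
\noindent
{\bf Step 1.} Estimate for $\tn{\bx}_m$ in terms of $E$.
Put $\ba=\ddot{\bx}-\bg$ and $\bw=\M\ba$.
The equation of motion and its integral over $(0,s)$ read
\[
\ba=\tau'\bu+\mu(\Delta\bx-\bu), \qquad \bw=\mu\bu.
\]
Hence $|\bw|=\mu\geq c_0$ and $\bu=\bw/|\bw|$. With \eqref{Tangential} this gives
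\[
\tau'=\frac{\ba\cdot\bw}{|\bw|}, \qquad
\Delta\bx=\frac{\bw+\ba}{|\bw|}-\frac{(\ba\cdot\bw)\bw}{|\bw|^3}.
\]
In short, $(\tau',\Delta\bx)=\Phi(V)$, where $V=(\ba,\bw)$ and $\Phi$ is smooth on $\{\bw\neq\bm{0}\}$.

By $\Lambda\leq L$ and \eqref{EstM}, the derivatives of $V$ of order at most $m-3$ are bounded in $L^{2m}$.
Since $m-3\geq1$, $V$ is also bounded in $L^\infty$.
It therefore takes values in a fixed compact subset of the domain of $\Phi$.
For $|\alpha|\leq m-2$, the chain rule gives
\[
|\partial^\alpha\Phi(V)|\leq C|\partial^\alpha V|+C\Bigl(1+\sum_{|\beta|\leq m-3}|\partial^\beta V|\Bigr)^{m-2},
\]
and the last term is bounded in $L^2$. By \eqref{Dirichlet} and \eqref{EstM}, it follows that
\[
\|\bx_j\|_{m-j}+\|\tau_j'\|_{m-2-j}\leq C(1+\|\bx_{j+2}\|_{m-2-j}) \qquad (0\leq j\leq m-2).
\]
Also $\|\bx_m\|_0^2+\|\bx_{m-1}\|_1^2\leq CE$, by $\mu\geq c_0$ and \eqref{Dirichlet}.
Descending from $j=m-2$ to $j=0$, we obtain
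\begin{equation}\label{Recover}
\tn{\bx}_m+\|\tau_{m-2}'\|_0\leq C(1+E^\frac12).
\end{equation}

\medskip
\noindent
{\bf Step 2.} Estimate for $I$.
By \eqref{Q}, $I$ is a linear combination of the terms $(\tau_{m-2},\bu_i\cdot\bu_{m-i})$ with $1\leq i\leq m-1$.
For $2\leq i\leq m-2$ we use $\tau_{m-2}=s\mu_{m-2}$, and for $i=1$ or $m-1$ we use \eqref{IBP} and \eqref{A2}:
\begin{align*}
|(\tau_{m-2},\bu_i\cdot\bu_{m-i})|&\leq\|\mu_{m-2}\|_0\|\nabla\bx_i\|_{L^4}\|\nabla\bx_{m-i}\|_{L^4}, \\
|(\tau_{m-2},\bu_1\cdot\bu_{m-1})|&\lesssim\|\tau_{m-2}'\|_0\|\Delta\bx_1\|_{L^4}\|\bx_{m-1}\|_{L^4}.
\end{align*}
All the $L^4$ norms here involve at most $m-1$ derivatives of $\bx$, so they are controlled by $\Lambda$.
Thus $|I|\leq C\|\tau_{m-2}'\|_0$, and \eqref{Recover} gives
\[
E=\En-2I\leq L+C(1+E^\frac12).
\]
Hence $E\leq C$, and \eqref{Recover} proves the lemma.
\hfill$\Box$

\subsection{Proof of Theorem \ref{th:APE}}
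By Lemma \ref{lem:ID} and Proposition \ref{prop:EE}, there is $L=L(M_0,m)$ such that $\Lambda(0)\leq L-1$ and $\En(0)\leq L-1$.
Let $K$ be given by Lemma \ref{lem:Coercive}.
The three quantities in \eqref{Boot} are continuous in $t$, and the inequalities are strict at $t=0$.
Let $t_1\leq T_*$ be the largest time such that \eqref{Boot} holds on $[0,t_1]$.

On $[0,t_1]$ we have $\tn{\bx}_m\leq K$.
Thus $|\mu_1|$ and $|\frac{\mathrm{d}}{\mathrm{d}t}\En|$ are bounded by $C(K,m)$,
by Lemma \ref{lem:tau} and Proposition \ref{prop:EE}.
For $|\alpha|\leq m-1$, the difference $f=\partial^\alpha\bx(t)-\partial^\alpha\bx(0)$ satisfies
$\|f\|_0\lesssim Kt$ and $\|f\|_1\lesssim K$, so \eqref{GN} gives $\|f\|_{L^{2m}}\lesssim Kt^{1/m}$.
Therefore, with $C_1=C(K,m)$,
\[
\inf_s\mu\geq2c_0-C_1t, \qquad \Lambda\leq L-1+C_1t^{1/m}, \qquad \En\leq L-1+C_1t
\]
for $0\leq t\leq t_1$.
Choose $T\in(0,1]$ with $C_1T^{1/m}<\min\{1,c_0\}$. It depends only on $m$, $M_0$, and $c_0$.
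If $t_1<\min\{T,T_*\}$, then all inequalities in \eqref{Boot} are strict at $t_1$, which contradicts the maximality of $t_1$.
Hence \eqref{SC} and $\tn{\bx}_m\leq K$ hold for $0\leq t\leq\min\{T,T_*\}$.
Lemma \ref{lem:tau} now gives \eqref{EstTau}, and in particular $c_0s\leq\tau\leq Cs$.
\hfill$\Box$

\end{document}
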